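\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\lag}{\mathsf{Lag}}
\newcommand{\dd}{\diamond}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The surgery exact sequence in Lagrangian cobordisms, by a half turn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tanaka's theorem that the Polterovich surgery of two
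branes meeting in one point fits into a fiber sequence in the
$\infty$-category of Lagrangian cobordisms. The trace of the surgery is given
by a single formula, and its kernel is identified by turning it upside down.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The idea behind this paper is that an object of the Lagrangian cobordism
category can be turned upside down without changing its equivalence class.

Biran and Cornea showed that a Lagrangian surgery has a trace, which is a
cobordism with three ends, and that such cobordisms give exact triangles in
Floer theory~\cite{BC}; see also~\cite{MW}. Nadler and Tanaka organized
Lagrangian cobordisms themselves into a stable $\infty$-category
$\lag(M)$~\cite{NT}. Tanaka then proved that the surgery triangle is already
present in $\lag(M)$. We give a new proof of his result.

\begin{theorem}[{\cite[Theorem~1.3]{surgery}}]\label{thm.main}
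Let $M$ be the completion of a Liouville domain, let $n\geq 0$, and let
$L_0,L_1\subset M\times T^*\RR^n$ be branes whose intersection is a single
transverse point. Let $L_0\sharp L_1$ be a Polterovich surgery at that point.
Then there is a brane $L_1^\sigma$, obtained from $L_1$ by adding constants to
its primitive and its grading, with the following properties.
\begin{enumerate}[(a)]
\item $L_0\sharp L_1$ has a brane structure that agrees with those of $L_0$
and $L_1^\sigma$ away from the handle. In particular, the surgery is exact.
\item With this structure, there is a fiber sequence in $\lag(M)$
\[
L_1^\sigma\to L_0\sharp L_1\to L_0 .
\]
\end{enumerate}
\end{theorem}

Here is the argument. The trace is a morphism $Q:L_0\sharp L_1\to L_0$. By
\cite{NT}, its kernel is a brane over the plane $T^*\RR$ with two ends pointing
down and one end, a copy of $L_1$, pointing up. Stabilize once and rotate the
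base $\RR^2$ through the angle $\pi$. Now $L_1$ is the only end pointing down.
After this end is dragged to the left, the brane is the kernel of a morphism
$L_1\to\emptyset$, and such a kernel is $L_1$. See Figure~\ref{fig.turn}.

\begin{remark}[Comparison with the original proof]
The only earlier proof we know is that of~\cite{surgery}, and the plan of
computing the kernel of the trace is taken from there. In that paper the
kernel is identified by Theorem~6.1, a result announced in~\cite{exact}. Its
proof performs a second surgery, along a non-isolated intersection, and forms
a second trace and a second kernel. It also uses that disjoint unions are
coproducts and that branes missing the skeleton are zero objects. The half turn
replaces all of these steps.

The trace in~\cite{surgery} is built in four stages, with a Weinstein
neighborhood to create the collar, after separate arguments for the exactness
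and the brane structure of the surgery. Here the trace is
formula~\eqref{eq.Q}, and the surgery inherits its structure from the trace.
We use no lemma proved in~\cite{surgery}. The facts about $\lag(M)$ that we
import are stated in Section~\ref{sec.lag}; the original proof imports them
too.
\end{remark}

\begin{remark}[Borrowed ideas]
That the trace is half of a surgery in one more dimension is due to Biran and
Cornea~\cite[Section~6]{BC}. Pulling a Lagrangian back along a map of base
manifolds, as we do in~\eqref{eq.Q}, is a standard operation; it appears
in~\cite{NT} and is treated systematically in~\cite{KS}. It is classical that
a reflection extends to a rotation in one more dimension, and isotopies of the
stabilizing coordinates are used for a different purpose in~\cite{generation}.
\end{remark}

\subsection{Notation and conventions}
We fix $N=M\times T^*\RR^n$, of dimension $2m$, and put
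$\Lambda=\sk(M)\times\RR^n\subset N$, where $\sk(M)$ is the skeleton. We
identify $T^*\RR$ with $\CC$ by $(q,p)\mapsto q+ip$, with Liouville form
$p\,dq$ and symplectic form $dp\wedge dq$. Thus $\RR$ is the zero section, and
``up'' is the direction of increasing $p$. The Hamiltonian vector field $\xi$
of a function $h$ is defined by $\iota_\xi\omega=dh$.

\section{Geometric preliminaries}

Our setting is that of~\cite[Section~2]{surgery}. In particular $2c_1(TM)=0$,
and Lagrangians are properly embedded and eventually conical. In a product,
ends that are products of eventually conical Lagrangians are also allowed.

\begin{defn}
A \emph{brane structure} on a Lagrangian consists of a primitive of the
Liouville form, a grading (a lift of the squared phase to $\RR$), and a $Pin$
structure, taken up to isomorphism.
\end{defn}

\begin{remark}\label{rem.branes}
We need only the following formal properties.
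\begin{enumerate}[(i)]
\item A brane structure on a deformation retract of a Lagrangian extends
uniquely to the whole Lagrangian.
\item Two brane structures on a contractible set differ by a real constant in
the primitive and an integer in the grading.
\item Let $\gamma\subset T^*\RR$ be a contractible curve with a fixed brane
structure. Then $X\mapsto X\times\gamma$ is a bijection from brane structures
on $X$ to brane structures on $X\times\gamma$.
\item Brane structures are transported by Hamiltonian isotopies.
\end{enumerate}
The operations in (iii) and (iv) commute with restriction to subsets. The zero
section $\RR$ always carries primitive $0$ and grading $0$.
\end{remark}

\section{Lagrangian cobordism preliminaries}\label{sec.lag}

\subsection{Objects and morphisms}
The objects of $\lag(M)$ are branes in $M\times T^*\RR^k$, for all $k\geq0$.
By definition, a brane $Y$ and its stabilization $Y^\dd=Y\times T_0^*\RR$ are
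the same object.

A morphism between branes $Y_0,Y_1\subset N$ is a brane
$P\subset N\times T^*\RR$ that equals $Y_0\times\RR$ for $q\ll0$ and
$Y_1\times\RR$ for $q\gg0$. It must be \emph{non-characteristic}: the points of
$P$ with $p\ll0$ project to $N$ at a definite distance from $\Lambda$. This is
automatic if $p$ is bounded below on $P$. Composition is concatenation, and
homotopies are given by non-characteristic cobordisms over $\RR^2$.

\subsection{Kernels}
A \emph{left tail} is a curve that starts on the zero section, moves left while
bending down, and ends as a downward vertical ray. A \emph{right tail} is its
mirror image. Given $P:Y_0\to Y_1$, cut off the two collars and attach
$Y_0\times(\text{left tail})$ and $Y_1\times(\text{right tail})$ in their
place. The brane structure of $P$ extends over the tails. We call the resulting
brane $\ker(P)\subset N\times T^*\RR$.

\begin{theorem}[Nadler--Tanaka~\cite{NT}]\label{thm.NT}
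The $\infty$-category $\lag(M)$ is stable, and $\emptyset$ is a zero object.
For every morphism $P:Y_0\to Y_1$ there is a fiber sequence
$\ker(P)\to Y_0\xrightarrow{P}Y_1$.
\end{theorem}

We have drawn the tails and normalized the grading as
in~\cite[Section~3.5]{surgery}; the mapping cone is a shift of the same brane.
As in any stable $\infty$-category, a morphism to zero has its source as
fiber:
\begin{equation}\label{eq.zero}
\ker(P)\simeq X\qquad\text{for every }P:X\to\emptyset .
\end{equation}

\subsection{Hamiltonian isotopies}
A Hamiltonian on $T^*\RR^k$ is \emph{eventually linear} if it is homogeneous of
degree one in $p$ for $|p|\gg0$. We let its flow act on $N\times T^*\RR^k$
through the second factor.

\begin{prop}[\cite{NT,exact}]\label{prop.isotopy}
Let $\phi_s$, $s\in[0,1]$, be the flow of an eventually linear Hamiltonian
$h_s$ on $T^*\RR^k$. Let $Y\subset N\times T^*\RR^k$ be a brane such that all
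the $\phi_s(Y)$ lie over one bounded subset of $\RR^k$. Then
$Y\simeq\phi_1(Y)$ in $\lag(M)$.
\end{prop}

We recall the reason. A smooth function $g:\RR^j\to[0,1]$ with bounded
derivative gives the suspension
\[
\Sigma_g=\bigl\{\bigl(y,\ t,\ h_{g(t)}(y)\,dg_t\bigr)\ \big|\
t\in\RR^j,\ y\in\phi_{g(t)}(Y)\bigr\}.
\]
This is non-characteristic, because $h_s$ is bounded on the part of
$\phi_s(Y)$ near the zero section. With $j=1$, a function going from $0$ to $1$
and a function going from $1$ to $0$ give morphisms in both directions. Each
composite is $\Sigma_g$ for a $g$ with the same value at both ends. Deforming
$g$ to a constant gives, with $j=2$, a homotopy to the identity.

\section{Polterovich surgery}

We recall the construction of~\cite{Pol}, in the conventions
of~\cite[Section~4.1]{surgery}. Choose a Darboux chart in $\CC^m$, centered at
the intersection point, in which $L_0=\RR^m$ and $L_1=i\RR^m$. Choose $A>0$
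such that the chart contains the cube $O=[-A,A]^{2m}$.

\begin{notation}
Let $\Gamma\subset\CC$ be an embedded arc from $A$ to $iA$, with interior in
the open square $(0,A)\times(0,A)$, that joins the rays $[A,\infty)$ and
$i[A,\infty)$ into a smooth curve. Let $B^m\subset\RR^m$ be the open ball of
radius $A$, and let $S^{m-1}\subset\RR^m$ be the unit sphere. The \emph{handle}
is
\[
\Gamma\cdot S^{m-1}=\{zx\mid z\in\Gamma,\ x\in S^{m-1}\}\subset O .
\]
\end{notation}

The handle is an embedded copy of $\Gamma\times S^{m-1}$. It is Lagrangian,
since $\sum p_j\,dq_j$ restricts to the closed form $\im z\;d(\re z)$.

\begin{defn}\label{defn.surgery}
The \emph{Polterovich surgery} is the embedded Lagrangian
\[
L_0\sharp L_1=(L_0\setminus B^m)\ \cup\ \Gamma\cdot S^{m-1}\ \cup\
(L_1\setminus iB^m).
\]
\end{defn}

\section{The trace of a surgery}

In this section we prove:

\begin{prop}\label{prop.trace}
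There are a brane $L_1^\sigma$ and a brane structure on $L_0\sharp L_1$ as in
Theorem~\ref{thm.main}(a), a curve $\gamma\subset T^*\RR$, and a morphism
$Q:L_0\sharp L_1\to L_0$ such that:
\begin{enumerate}[(1)]
\item $\gamma$ begins as the ray $(-\infty,0]$ of the zero section and ends as
an upward vertical ray. Thus $L_1^\sigma\times\gamma$ is a morphism
$L_1^\sigma\to\emptyset$.
\item For $p\gg0$, the branes $Q$ and $L_1^\sigma\times\gamma$ are equal.
\end{enumerate}
\end{prop}

Here $\gamma$ carries the brane structure extending that of the zero section.

\subsection{The formula}
The Lagrangians $L_0\times\RR$ and $L_1\times i\RR$ in $N\times\CC$ meet in one
transverse point. Let $W$ be their surgery, formed with the product chart and
the same arc $\Gamma$. We write $W=W_0\cup W_\Gamma\cup W_1$ for the three
pieces in Definition~\ref{defn.surgery}, and $(y,u+iv)$ for points of
$N\times\CC$. On $W_\Gamma$ we have $(y,u+iv)=(zx,zx_0)$, with $z\in\Gamma$
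and $(x,x_0)\in S^m\subset\RR^m\times\RR$.

\begin{notation}
Fix smooth functions $a,b:\RR\to\RR$ as follows.
\begin{itemize}
\item $a(q)=0$ for $q\leq0$, $\ a'(q)>0$ for $q>0$, and $a(q)=q$ for $q\geq A$.
\item $b$ is nondecreasing, $b(v)=v$ for $v\leq A$, and $b(v)=2A$ for
$v\geq3A$.
\end{itemize}
We define subsets of $N\times T^*\RR$ and of $T^*\RR$ by
\begin{align}
Q&=\bigl\{\,(y,\ q,\ a'(q)v)\ \big|\ (y,u+iv)\in W,\ \ u+b(v)=a(q)\,\bigr\},
\label{eq.Q}\\
\gamma&=\bigl\{\,(q,\ a'(q)v)\ \big|\ b(v)=a(q)\,\bigr\}.\nonumber
\end{align}
\end{notation}

The curve $\gamma$ is the graph of $aa'$ for $q\leq A$. It continues as an arc
parametrized by $v\geq A$, and ends as the ray $\{2A\}\times[3A,\infty)$. This
gives (1).

\subsection{Proof of Proposition~\ref{prop.trace}}

\begin{proof}
\emph{$Q$ is a properly embedded Lagrangian.} The function $F=u+b(v)$ on $W$ is
given by
\begin{equation}\label{eq.F}
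F=u\ \text{ on }W_0,\qquad
F=(\re z+\im z)\,x_0\ \text{ on }W_\Gamma,\qquad
F=b(v)\ \text{ on }W_1 .
\end{equation}
Since $0<\re z+\im z\leq 2A$, zero is a regular value of $F$, and
$F^{-1}(0)=(L_0\sharp L_1)\times\{0\}$. Moreover $v\geq0$ wherever $F\geq0$.
The hypersurface
\[
\widetilde Q=\{F=a(q)\}\subset W\times\RR
\]
is smooth, because $a'\neq0$ for $q>0$ and $dF\neq0$ for $q\leq0$. By
definition, $Q$ is the image of the map $j:\widetilde Q\to N\times T^*\RR$,
$(y,u,v,q)\mapsto(y,q,a'(q)v)$.

Over $q\leq0$, the map $j$ identifies $\widetilde Q$ with
$(L_0\sharp L_1)\times(-\infty,0]$. At these points, including those with
$q=0$, its differential is the inclusion of $T(L_0\sharp L_1)\oplus\RR$. Over
$q>0$, the equations $a(q)=u+b(v)$ and $p=a'(q)v$ define a diffeomorphism
$(u,v)\mapsto(q,p)$ from $\{u+b(v)>0\}$ to $\{q>0\}$. It is symplectic:
\[
dp\wedge dq=dv\wedge a'(q)\,dq=dv\wedge du .
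\]
Thus $j$ is an injective Lagrangian immersion. If $v\geq3A$, the point comes
from $W_1$ and has $q=2A$ and $p=v$. So a bound on $(q,p)$ bounds $v$, and then
also $u$. Hence $j$ is proper.

\smallskip
\emph{The ends of $Q$.} Let $Q_0$, $Q_\Gamma$, $Q_1$ be the parts of $Q$ coming
from $W_0$, $W_\Gamma$, $W_1$. Then $Q_0\subset L_0\times\RR$ and
$Q_1\subset L_1\times\gamma$. From~\eqref{eq.F} we read off
\[
Q=\begin{cases}
(L_0\sharp L_1)\times\RR&\text{where }q\leq0,\\
L_0\times\RR&\text{where }q>2A,\\
L_1\times\gamma&\text{where }p>3A\max a',\\
(L_0\times\RR)\sqcup(L_1\times\gamma)&\text{where }y\notin O .
\end{cases}
\]
So $Q$ is collared, and outside a compact set it consists of products of
eventually conical Lagrangians. It is non-characteristic because $p\geq0$ on
$Q$.

\smallskip
\emph{The brane structure.} On $Q_\Gamma$ we have $x_0\geq0$. The coordinate
$q$ is determined by $(z,x_0)$ when $x_0>0$, and is any number $\leq0$ when
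$x_0=0$. Hence $Q_\Gamma$ is homeomorphic to $\Gamma\times E$, where
$E\cong\RR^m$ is the hemisphere $\{x_0\geq0\}$ with the collar
$S^{m-1}\times(-\infty,0]$ attached. It meets the disjoint sets $Q_0$ and $Q_1$
in $\{A\}\times E$ and $\{iA\}\times E$.

Give $Q_0$ the brane structure of $L_0\times\RR$. This extends over
$Q_0\cup Q_\Gamma$, which deformation retracts to $Q_0$. On the contractible
set $Q_\Gamma\cap Q_1$, the extension differs from the structure of
$L_1\times\gamma$ by a constant in the primitive and an integer in the grading.
Add these to the primitive and grading of $L_1$, and call the result
$L_1^\sigma$. Then the structures on $Q_0\cup Q_\Gamma$ and on
$Q_1\subset L_1^\sigma\times\gamma$ glue to a brane structure on $Q$, and (2)
holds.

On the collar $q\leq0$, this determines a brane structure on $L_0\sharp L_1$.
By construction it agrees with $L_0$ and $L_1^\sigma$ away from the handle.
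\end{proof}

\begin{remark}
The argument is the same in every dimension, including $m=0$ and $m=1$. If
$m\geq1$ and $L_0\sharp L_1$ already has a primitive that agrees with the given
primitives of $L_0$ and $L_1$, then the constant added to the primitive is
zero. In that case only the grading changes.
\end{remark}

\section{Branes that share a vertical end}

\begin{defn}
Let $K,K'\subset N\times T^*\RR$ be branes lying over a bounded interval of the
$q$-axis. They \emph{share a lower end} if there are a brane $X\subset N$ and a
ray $\ell=\{q_0\}\times(-\infty,-R]$ such that, as branes,
\[
K\cap\{p\leq-R\}=X\times\ell=K'\cap\{p\leq-R\}.
\]
\emph{Sharing an upper end} is defined in the same way, using $\{p\geq R\}$.
\end{defn}

\begin{theorem}\label{thm.ends}
If $K$ and $K'$ share a lower end, or share an upper end, then $K\simeq K'$ in
$\lag(M)$.
\end{theorem}

\begin{remark}
The case $K'=X^\dd$ is \cite[Theorem~6.1]{surgery}. Comparing two branes, as we
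do here, saves us from computing the effect of any isotopy on gradings or $Pin$
structures.
\end{remark}

\begin{figure}[h]
\newcommand{\body}{%
\draw (-1.8,-2)--(-1.8,-0.6) to[out=90,in=180] (-1.2,0)--(1.2,0)
  to[out=0,in=90] (1.8,-0.6)--(1.8,-2);
\filldraw[fill=gray!30] (-0.8,0) to[out=0,in=270] (0,1)
  to[out=270,in=180] (0.8,0)--cycle;}
\begin{tikzpicture}[scale=0.55,thick,every node/.style={font=\small}]
\begin{scope}
\draw[thin,dotted] (-2.4,0)--(2.4,0);
\body
\draw (0,1)--(0,2);
\node[above] at (0,2) {$L_1$};
\node[below] at (-1.8,-2) {$L_0\sharp L_1$};
\node[below] at (1.8,-2) {$L_0$};
\end{scope}
\node at (3.3,0) {$\simeq$};
\begin{scope}[xshift=6.6cm]
\draw[thin,dotted] (-2.4,0)--(2.4,0);
\begin{scope}[rotate=180]\body\end{scope}
\draw (0,-1)--(0,-2);
\node[below] at (0,-2) {$L_1$};
\node[above] at (1.8,2) {$L_0\sharp L_1$};
\node[above] at (-1.8,2) {$L_0$};
\end{scope}
\node at (9.9,0) {$\simeq$};
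\begin{scope}[xshift=16cm]
\draw[thin,dotted] (-5.2,0)--(2.4,0);
\begin{scope}[rotate=180]\body\end{scope}
\draw (0,-1) to[out=270,in=0] (-0.6,-1.5)--(-1.5,-1.5)
  to[out=180,in=270] (-2.2,-0.6)--(-2.2,1.3)
  to[out=90,in=90] (-3,1.3)--(-3,0.5)
  to[out=270,in=0] (-3.5,0)--(-4.2,0)
  to[out=180,in=90] (-4.8,-0.6)--(-4.8,-2);
\node[below] at (-4.8,-2) {$L_1$};
\node[above] at (1.8,2) {$L_0\sharp L_1$};
\node[above] at (-1.8,2) {$L_0$};
\end{scope}
\end{tikzpicture}
\caption{Schematic projections to $T^*\RR$. Left: $\ker(Q)$. Middle: the same
brane after a half turn. Right: after its lower end is dragged, it is the
kernel of a morphism $L_1\to\emptyset$.}
\label{fig.turn}
\end{figure}

\subsection{Dragging an end}
The following lemma in the plane produces the curve on the right of
Figure~\ref{fig.turn}.

\begin{lemma}\label{lem.drag}
Let $|q_0|<R$, and put $\ell=\{q_0\}\times(-\infty,-R]$ and
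$Z=[-R,R]\times[-R,\infty)$. There is an eventually linear Hamiltonian isotopy
of $T^*\RR$ that fixes $Z$ pointwise and moves $\ell$, over a bounded interval,
to a curve $\delta$ of the following shape. The part of $\delta$ in
$\{q\geq-R-1\}$ is compact, and the rest is the interval $[-R-2,-R-1]$ of the
zero section followed by a left tail.
\end{lemma}

\begin{proof}
Keeping $\ell$ fixed near its endpoint, pull it to the left underneath $Z$, and
lift a part of it to the zero section. This gives a family of embedded curves
$\delta_s$ in the complement of $Z$ (apart from the endpoint), from
$\delta_0=\ell$ to a curve $\delta_1=\delta$ of the required shape. Below a
fixed height $-R'$, each $\delta_s$ is a vertical ray $q=q_s$.

Orient $\delta_s$ away from its endpoint and put $I_s=\int_{\delta_s}p\,dq$. We
arrange that $I_s=0$ for all $s$. The parts of $\delta$ below the zero section
travel left and contribute positively to $I_1$. A hump above the zero section
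over $(-R-1,-R)$ contributes any negative amount we like. So we may assume
$I_1=0=I_0$. Now replace each ray $q=q_s$ by the curve $q=q_s-I_s\kappa(p)$,
where $\kappa$ is a bump function of integral $1$ supported in $p<-R'$. This
makes all the integrals zero and does not change $\delta_0$ or $\delta_1$.

Let $\xi_s$ be the velocity of the family. Let $h_s:\delta_s\to\RR$ be the
primitive of $\iota_{\xi_s}\omega$ that vanishes near the endpoint. For
$p\ll0$, Cartan's formula gives $h_s+p\,\dot q_s=\dot I_s=0$. So $h_s$ extends
to a function on the plane that vanishes near $Z$ and equals
$-\dot q_s\,p\,\chi(p)$ outside a compact set, where $\chi=1$ for $p\ll0$ and
$\chi=0$ for $p\geq-R-1$. This Hamiltonian is eventually linear, and its flow
carries $\delta_0$ to $\delta_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ends}]
\emph{Lower ends.} Enlarge $R$ so that $K$ and $K'$ lie over $(-R,R)$. Apart
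from $X\times\ell$, they then project into $Z$. Let $\phi$ be the time-one map
of the isotopy in Lemma~\ref{lem.drag}. Then
\[
\phi(K)=\bigl(K\cap\{p\geq-R\}\bigr)\ \cup\ (X\times\delta).
\]
Replace the left tail of $\delta$ by the ray $(-\infty,-R-2]$ of the zero
section, and call the resulting brane $P$. It is empty for $q\gg0$, and $p$ is
bounded below on it. So $P$ is a morphism $X_*\to\emptyset$, where $X_*$ is $X$
with the brane structure read off over $[-R-2,-R-1]$. By construction
$\ker(P)=\phi(K)$. Proposition~\ref{prop.isotopy} and~\eqref{eq.zero} give
\[
K\simeq\phi(K)=\ker(P)\simeq X_* .
\]
The brane $X_*$ depends only on the isotopy and on the brane $X\times\ell$.
Hence $K'\simeq X_*$ as well.

\smallskip
\emph{Upper ends.} The Hamiltonian $q_1p_2-q_2p_1$ on $T^*\RR^2$ is linear in
$p$, and its flow is the cotangent lift of the rotations of $\RR^2$. At time
$\pi$ it is $-\mathrm{id}$. It therefore carries $K^\dd=K\times T_0^*\RR$ to
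\[
\overline K\times T_0^*\RR,\qquad\text{where}\quad
\overline K=\{(y,-q,-p)\mid(y,q,p)\in K\}.
\]
By Remark~\ref{rem.branes}(iii), the transported brane structure is the
stabilization of a unique brane structure on $\overline K$. By
Proposition~\ref{prop.isotopy},
\[
K=K^\dd\simeq\overline K^{\,\dd}=\overline K ,
\]
and likewise $K'\simeq\overline{K'}$. This construction commutes with
restriction to the shared upper end, so $\overline K$ and $\overline{K'}$ share
a lower end. They are equivalent by the first case.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}

\begin{proof}
Take $L_1^\sigma$, $\gamma$ and $Q$ from Proposition~\ref{prop.trace}; this
gives (a). Forming a kernel changes nothing where $p>0$, so $\ker(Q)$ and
$\ker(L_1^\sigma\times\gamma)$ share an upper end. By Theorem~\ref{thm.ends}
and~\eqref{eq.zero},
\[
\ker(Q)\ \simeq\ \ker(L_1^\sigma\times\gamma)\ \simeq\ L_1^\sigma .
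\]
The fiber sequence of Theorem~\ref{thm.NT} for $Q$ is therefore
$L_1^\sigma\to L_0\sharp L_1\to L_0$, which is (b).
\end{proof}

\end{document}
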